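\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{a4wide}

\begin{document}

\title{A Short Proof of the $f$-Factor Theorem for Graphs of Size $\aleph_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Niedermeyer, Shelah and Steffens proved that a graph of size $\aleph_1$ has a perfect
$f$-factor if it has a hereditary property $P$ and is not $P$-destructed. We give a short
proof in which the graph is first cut into countable layers and each layer is then treated
greedily, independently of the others. The same method yields the converse for necessary
properties and a simpler criterion for graphs of size $\aleph_2$.
\end{abstract}

A graph is a pair $G=(V,E)$ with $V\neq\emptyset$ and $E\subseteq[V]^2$, where $[X]^2$ is
the set of two-element subsets of $X$. For $F\subseteq E$ and $x\in V$, the vertices $y$ with
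$\{x,y\}\in F$ are the \textbf{$F$-neighbors} of $x$, and $d_F(x)$ is their number.
Throughout, $\kappa$ is an infinite cardinal, finite sets count as countable, and
\textbf{club} means closed and unbounded.

Let $f$ assign a cardinal to each vertex. A set $F\subseteq E$ is an \textbf{$f$-factor} if
$d_F\leq f$ pointwise, and a \textbf{perfect} $f$-factor if $d_F=f$. The pairs $(G,f)$ with
$f\leq d_E$ form the class $\mathcal C$.

Criteria for the existence of a perfect $f$-factor were found by Tutte \cite{T} for finite
graphs and by Niedermeyer \cite{N} for countable graphs with finite-valued $f$. Niedermeyer,
Shelah and Steffens \cite{NSS} settled the sizes $\aleph_0$ and $\aleph_1$ for arbitrary $f$.
Their main result is Theorem~2 below. Their proof, the only one we know of, is a transfinite
recursion. Each successor step contains a second recursion, which builds a countable set of
vertices, an enumeration of it and a factor on it simultaneously. We show that all these
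sets can be fixed in advance, so that only the argument for countable graphs remains. Our
proof of Theorem~2 uses just Lemmas~2 and~3.

The notions used here, the greedy argument for countable graphs and the summation of degrees
over layers come from \cite{NSS}. Closing countable sets under a choice of witnesses is the
classical L\"owenheim--Skolem method; see Kueker \cite{K} for its form with club sets and
Soukup \cite{S} for its use in decomposing graphs. What we add is the local form of the greedy
argument in Lemma~2 and the deduction of Theorem~2 from it.

If $F$ is a finite $f$-factor, put $G-F:=(V,E\setminus F)$ and form $f-d_F$ pointwise,
leaving infinite values unchanged. For $F=\{e\}$ we write $G-e$ and $f-d_e$. An edge is
\textbf{usable} if $f$ is positive at both of its ends. For a property $P$, the assertion
$P(G,f)$ always includes $(G,f)\in\mathcal C$. We call $P$ \textbf{hereditary} if, whenever
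$P(G,f)$ and $f(x)>0$, some usable edge $e$ at $x$ satisfies $P(G-e,f-d_e)$. We call $P$
\textbf{necessary} if $P(G,f)$ holds whenever $G$ has a perfect $f$-factor.

The following example from \cite{NSS} is needed only to make the criteria explicit.

\paragraph{Example~1} By recursion on the ordinal $\alpha$, call $(G,f)\in\mathcal C$ an
\textbf{$\alpha$-obstruction} if there is a vertex $x$ with $f(x)>0$ and there are ordinals
$\beta_e$, one for each usable edge $e$ at $x$, such that $(G-e,f-d_e)$ is a
$\beta_e$-obstruction and $\alpha=\sup_e(\beta_e+1)$. Here $\sup\emptyset=0$. As in
\cite{NSS}, $P_2$ denotes the property of being an $\alpha$-obstruction for no $\alpha$.

\paragraph{Lemma~1} $P_2$ is hereditary and necessary.

\paragraph{Proof} If $(G,f)\in\mathcal C$ and $e$ is usable, then
$(G-e,f-d_e)\in\mathcal C$. So a vertex at which heredity failed for a pair with $P_2$ would
witness that this pair is an obstruction.

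Suppose that some $\alpha$-obstruction $(G,f)$ has a perfect $f$-factor $F$, with $\alpha$
least possible. Take an edge $e\in F$ at the witnessing vertex. Then $F\setminus\{e\}$ is a
perfect factor for the $\beta_e$-obstruction $(G-e,f-d_e)$, although $\beta_e<\alpha$.

\paragraph{Definition} Let $P$ be hereditary and assume $P(G,f)$. A finite $f$-factor $F$ is
\textbf{good} if $P(G-F,f-d_F)$. In particular $\emptyset$ is good. For every good $F$ and
every vertex $x$ with $d_F(x)<f(x)$, heredity applied to $(G-F,f-d_F)$ lets us choose a
vertex $y=p(F,x)$ such that
$$\{x,y\}\in E\setminus F\quad\text{and}\quad F\cup\big\{\{x,y\}\big\}\text{ is good.}$$
We call $p$ a \textbf{partner function} of $(G,f)$. A set $B\subseteq V$ is
\textbf{$p$-closed} if it contains all values $p(F,x)$ with $F\subseteq[B]^2$ and $x\in B$.

\paragraph{Lemma~2} Let $p$ be a partner function of $(G,f)$, where $G$ has any size, and let
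$B$ be a countable $p$-closed set. Then there is a set $H\subseteq E\cap[B]^2$ with
$$d_H(x)=\min(f(x),\aleph_0)\quad\text{for all }x\in B.$$

\paragraph{Proof} We may assume $B\neq\emptyset$. Let $x_0,x_1,\ldots$ list $B$, each element
infinitely often. Start with $F_0:=\emptyset$. If $d_{F_n}(x_n)<f(x_n)$, obtain $F_{n+1}$ from
$F_n$ by adding the edge $\{x_n,p(F_n,x_n)\}$; otherwise put $F_{n+1}:=F_n$. Every $F_n$ is
good and contained in $[B]^2$. Hence $H:=\bigcup_n F_n$ satisfies
$d_H(x)\leq\min(f(x),\aleph_0)$ for $x\in B$. If the inequality were strict, $d_H(x)$ would
be finite and less than $f(x)$. But then $x$ would receive a new edge at each of its
infinitely many turns, a contradiction.

\paragraph{Theorem~1} If $P$ is hereditary, then every countable graph $G$ with $P(G,f)$ has
a perfect $f$-factor.

\paragraph{Proof} Apply Lemma~2 with $B=V$, noting that $f\leq d_E\leq\aleph_0$.

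\paragraph{Corollary~1} For countable $G$, the existence of a perfect $f$-factor is
equivalent to $P_2(G,f)$.

\paragraph{Definition} Let $(G,f)\in\mathcal C$ and $|V|=\kappa^+$. Put
$U:=\{x\in V\colon f(x)=\kappa^+\}$, so that $f\leq\kappa$ outside $U$. A
\textbf{filtration} is an increasing continuous sequence $(A_\alpha)_{\alpha<\kappa^+}$ of
sets of size at most $\kappa$ with union $V$. It determines graphs
$G_\alpha=(V_\alpha,E_\alpha)$ and functions $f_\alpha$ by
$$V_\alpha:=(V\setminus A_\alpha)\cup U,\qquad
E_\alpha:=\{e\in E\cap[V_\alpha]^2\colon e\not\subseteq A_\alpha\},\qquad
f_\alpha:=f\upharpoonright V_\alpha.$$
The pair $(G,f)$ is \textbf{$P$-destructed} if, for some filtration, $P(G_\alpha,f_\alpha)$
fails on a stationary set of $\alpha$. Thus it is not $P$-destructed exactly when, for every
filtration, $P(G_\alpha,f_\alpha)$ holds on a club.

\bigskip

We use that two clubs intersect in a club, and the following standard fact.

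\paragraph{Lemma~3} For $g\colon\kappa^+\to\kappa^+$, the set $C_g$ of limit ordinals
$0<\beta<\kappa^+$ with $g(\gamma)<\beta$ for all $\gamma<\beta$ is a club.

\paragraph{Proof} Clearly $C_g$ is closed. Given $\beta_0<\kappa^+$, use the regularity of
$\kappa^+$ to choose $\beta_{n+1}<\kappa^+$ above $\beta_n$ and above all $g(\gamma)$ with
$\gamma<\beta_n$. Then $\beta_0<\sup_n\beta_n\in C_g$.

\paragraph{Lemma~4} \textit{(Transfer Lemma of \cite{NSS})} If $P$ is necessary,
$|V|=\kappa^+$ and $G$ has a perfect $f$-factor $F$, then $(G,f)$ is not $P$-destructed.

\paragraph{Proof} Take any filtration. The vertices of $A_\gamma\setminus U$ have at most
$\kappa$ many $F$-neighbors in all; choose $g(\gamma)$ so that these lie in $A_{g(\gamma)}$.
For $\alpha\in C_g$, continuity shows that
\begin{equation}\label{cut}
\text{no edge of $F$ joins $A_\alpha\setminus U$ to $V\setminus A_\alpha$.}
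\end{equation}
So in passing from $F$ to $F\cap E_\alpha$, a vertex of $V\setminus A_\alpha$ loses no edge,
and a vertex of $A_\alpha\cap U$ loses at most $\kappa$ of its $\kappa^+$ edges. Hence
$F\cap E_\alpha$ is a perfect $f_\alpha$-factor of $G_\alpha$, and $P(G_\alpha,f_\alpha)$
holds on the club $C_g$.

\paragraph{Theorem~2} \textit{(Niedermeyer, Shelah, Steffens)} Let $P$ be hereditary and
$|V|=\aleph_1$. Suppose that $(G,f)$ satisfies $P$ and is not $P$-destructed. Then $G$ has a
perfect $f$-factor.

\paragraph{Proof} Take a filtration with $A_0=\emptyset$. Since $(G_0,f_0)=(G,f)$, there is a
club $K$ containing $0$ on which $P(G_\alpha,f_\alpha)$ holds. For each $\alpha\in K$ fix a
partner function $p_\alpha$ of $(G_\alpha,f_\alpha)$. For $\gamma<\omega_1$ choose
$g(\gamma)$ so that $A_{g(\gamma)}$ contains the countably many values $p_\alpha(F,x)$ with
$\alpha\leq\gamma$, finite $F\subseteq[A_\gamma]^2$ and $x\in A_\gamma$. For $\alpha$ in the
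club $C:=\{0\}\cup(K\cap C_g)$, let $\alpha'$ be the next element of $C$ and put
$$B_\alpha:=V_\alpha\cap A_{\alpha'}.$$

The set $B_\alpha$ is $p_\alpha$-closed. Indeed, as $\alpha'\in C_g$, finitely many of its
vertices always lie in some $A_\gamma$ with $\alpha\leq\gamma<\alpha'$, and
$A_{g(\gamma)}\subseteq A_{\alpha'}$. Thus Lemma~2 gives a set
$H_\alpha\subseteq E_\alpha\cap[B_\alpha]^2$ with degree $\min(f(x),\aleph_0)$ at every
$x\in B_\alpha$.

Each edge of $H_\alpha$ is contained in $A_{\alpha'}$ but not in $A_\alpha$, so the sets
$H_\alpha$ are pairwise disjoint. Let $H$ be their union. Since $C$ is a club and the
filtration is continuous with $A_0=\emptyset$, the sets $A_{\alpha'}\setminus A_\alpha$
($\alpha\in C$) partition $V$. A vertex $x\notin U$ therefore lies in exactly one $B_\alpha$,
and $d_H(x)=f(x)$. A vertex $x\in U$ lies in $B_\alpha$ for all large $\alpha\in C$, and
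$d_H(x)=\aleph_1\cdot\aleph_0=f(x)$. So $H$ is a perfect $f$-factor.

\bigskip

Together with Lemma~4 this gives

\paragraph{Corollary~2} Let $P$ be hereditary and necessary, for instance $P=P_2$, and let
$|V|=\aleph_1$. Then $G$ has a perfect $f$-factor if and only if $(G,f)$ satisfies $P$ and is
not $P$-destructed.

\paragraph{Example~2} The clause that $(G,f)$ itself satisfies $P$ appears in Theorem~2 of
\cite{NSS}, but is omitted from Corollary~2 in the arXiv version of that paper. It is needed.
Let $G$ be the disjoint union of a triangle and $\aleph_1$ single edges, and let $f\equiv1$.
There is no perfect $f$-factor. Yet by Lemma~3, in any filtration, club many $A_\alpha$
contain the triangle and are unions of components. The corresponding $G_\alpha$ have perfect
matchings, so $(G,f)$ is not $P$-destructed for any necessary $P$.

\bigskip

We finish with larger graphs. The \textbf{layers} of a filtration are the pairs
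$(L_\alpha,\ell_\alpha)$, where $L_\alpha$ is the subgraph of $G_\alpha$ induced by
$V_\alpha\cap A_{\alpha+1}$ and $\ell_\alpha(x):=\min(f(x),\kappa)$ on this set. Call a
filtration \textbf{even} if $A_0=\emptyset$ and $|A_{\alpha+1}\setminus A_\alpha|=\kappa$ for
all $\alpha$. The next result is a variant of Theorem~3 of \cite{NSS} in which all degrees in
the layers are prescribed.

\paragraph{Theorem~3} For $(G,f)\in\mathcal C$ with $|V|=\kappa^+$, a perfect $f$-factor
exists if and only if, for some even filtration, every $L_\alpha$ has a perfect
$\ell_\alpha$-factor.

\paragraph{Proof} The layers are edge-disjoint. A vertex outside $U$ lies in exactly one of
them, and a vertex of $U$ in $\kappa^+$ many. So perfect factors of the layers unite to a
perfect $f$-factor.

Conversely, let $F$ be a perfect $f$-factor and take any even filtration. Choose $g(\gamma)$
as in the proof of Lemma~4, and so large that each vertex of $A_\gamma\cap U$ has $\kappa$
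many $F$-neighbors in $A_{g(\gamma)}\setminus A_\gamma$. Let $\alpha<\beta$ be consecutive
elements of $\{0\}\cup C_g$, let $H:=F\cap E_\alpha\cap[A_\beta]^2$, and let
$x\in V_\alpha\cap A_\beta$. If $x\notin U$, then $d_H(x)=f(x)$, since (\ref{cut}) holds for
both $\alpha$ and $\beta$. If $x\in U$, take $\gamma$ with $\alpha\leq\gamma<\beta$ and
$x\in A_\gamma$. As $g(\gamma)<\beta$, the vertex $x$ has $\kappa$ many $F$-neighbors in
$A_\beta\setminus A_\alpha$, and $d_H(x)=\kappa$. Hence the subsequence indexed by
$\{0\}\cup C_g$ is the required filtration.

\bigskip

Applying Corollary~2 to the layers gives a criterion without the auxiliary functions
$h_\alpha$ that occur in Corollary~3 of \cite{NSS}.

\paragraph{Corollary~3} For $(G,f)\in\mathcal C$ with $|V|=\aleph_2$, a perfect $f$-factor
exists if and only if there is an even filtration each of whose layers satisfies $P_2$ and is
not $P_2$-destructed.

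\begin{thebibliography}{9}

\bibitem{K} D.~W.~Kueker, Countable approximations and L\"owenheim--Skolem theorems,
\emph{Ann. Math. Logic} 11 (1977), 57--103.

\bibitem{N} F.~Niedermeyer, $f$-optimal factors of infinite graphs,
\emph{Discrete Math.} 95 (1991), 231--254.

\bibitem{NSS} F.~Niedermeyer, S.~Shelah and K.~Steffens, The $f$-factor problem for graphs
and the hereditary property, \emph{Arch. Math. Logic} 45 (2006), 665--672. Statement numbers
refer to arXiv:math/0404179.

\bibitem{S} L.~Soukup, Elementary submodels in infinite combinatorics,
\emph{Discrete Math.} 311 (2011), 1585--1598; arXiv:1007.4309.

\bibitem{T} W.~T.~Tutte, The factors of graphs, \emph{Canad. J. Math.} 4 (1952), 314--328.

\end{thebibliography}

\end{document}
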